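# A Simpler Cache Oblivious Algorithm for the Triplet Distance Between Trees

Claude

*Autonomous unpublished manuscript*

## Abstract

The triplet distance between two rooted unordered trees on the same $n$ labeled leaves counts the sets of three leaves on which the trees disagree. Brodal and Mampentzidis (ESA 2017) showed that, for trees of arbitrary degree, it can be computed in $\mathrm O(n\log n)$ time and $\mathrm O(n)$ space, with $\mathrm O(\frac nB\log_2\frac nM)$ I/Os in the cache oblivious model.

We give a shorter, self-contained proof of this theorem. We split the leaves recursively, and count each triple at the one split that separates two of its leaves and does not involve the third. A single algorithm then handles all degrees. It stores four plain leaf counts per node, and its recursion only scans and filters copies of one of the two trees.

## 1 Introduction

In biology, the evolutionary history of a set of species is commonly described by a rooted tree with the species at its leaves. Trees inferred from different data, or by different methods, often disagree, and a distance measure quantifies the disagreement. The triplet distance [8] does so by comparing the trees on every set of three species. Since the trees can be large, the memory traffic of the computation matters as well as its running time.

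**Problem Definition.** All trees in the input are rooted and unordered, their leaves have distinct labels, and their internal nodes have at least two children. The *cluster* $C(v)$ of a node $v$ is the set of leaves in its subtree. Three leaves have topology $xy|z$ if some cluster contains $x$ and $y$ but not $z$. They have topology $xyz$ if no cluster contains exactly two of them.

Let $T_1$ and $T_2$ be trees on the same $n\ge3$ labels, given as parenthesized (Newick) strings. A triple of leaves is *shared* if it has the same topology in both trees. If $S(T_1,T_2)$ triples are shared, the *triplet distance* is
$$D(T_1,T_2)=\binom n3-S(T_1,T_2).$$

In the cache oblivious model [10], an I/O moves a block of $B$ words between memory and a cache of $M$ words. Replacement is optimal, and the algorithm knows neither $B$ nor $M$. As in [5], the cache must hold a fixed constant number of blocks; no tall cache assumption is made. A label or an integer up to $n$ fits in a word.

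| Year | Reference | Time | Space | Arbitrary degree | I/O efficient |
|---|---|---|---|---|---|
| 1996 | Critchlow et al. [7] | $\mathrm O(n^2)$ | $\mathrm O(n^2)$ | no | no |
| 2011 | Bansal et al. [2] | $\mathrm O(n^2)$ | $\mathrm O(n^2)$ | yes | no |
| 2013 | Sand et al. [13] | $\mathrm O(n\log^2n)$ | $\mathrm O(n)$ | no | no |
| 2013 | Brodal et al. [3] | $\mathrm O(n\log n)$ | $\mathrm O(n\log n)$ | yes | no |
| 2015 | Jansson and Rajaby [11] | $\mathrm O(n\log^3n)$ | $\mathrm O(n\log n)$ | yes | no |
| 2017 | Brodal and Mampentzidis [5]; reproved here | $\mathrm O(n\log n)$ | $\mathrm O(n)$ | yes | yes |

**Related Work.** Dobson [8] proposed the measure in 1975. Quadratic algorithms [7, 2] were followed by near-linear ones [13, 3, 11], which maintain a dynamic data structure on one of the trees. Brodal and Mampentzidis [5] replaced the data structure by scans and obtained the first I/O efficient algorithms; a journal version appeared in 2021 [6]. Theirs is the closest work to this paper, and we know of no other proof of their theorem.

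**Contribution.** We prove the theorem of [5] with all three of its bounds. The main simplification is in where a triple is counted. We count it when two of its leaves lie in the current subproblem and the third lies outside. The leaves outside a subproblem therefore enter the count only one at a time, and it suffices to know how many of them lie below each node. This removes the counters for pairs of contracted leaves, the binarization of $T_1$, and the separate treatment of binary and general trees. We also encode $T_1$ by keys on the leaves of $T_2$, which reduces the I/O analysis to scans, stacks and merge sort.

Several ingredients are not new. From [5] we take the left-heavy numbering, subproblems with one hole, contracted copies of $T_2$ kept on a stack, and the level-by-level I/O accounting. Contraction was used earlier in [4, 3]. Our decomposition is a variant of a top tree [1], obtained by weight-balanced splitting [12] along heavy paths [14]. Dudek and Gawrychowski [9] use top trees for the related quartet distance. The only result we use without proof is the standard bound for binary merge sort.

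**Outline of the Paper.** Section 2 recalls how earlier algorithms count. Section 3 presents the new algorithm and proves the theorem. Section 4 concludes.

## 2 Previous Approaches

The near-linear algorithms assign each triple to a node or an edge of $T_1$, called its anchor. For binary trees the anchor is the lowest common ancestor of the triple [13]. The leaves of the anchor's two subtrees are colored red and blue, and the red-red-blue and blue-blue-red triples with the right topology are counted in $T_2$.

Brodal and Mampentzidis [5] visit the anchors in the order of a modified centroid decomposition of $T_1$. For each component they contract $T_2$ to the leaves of that component. A triple anchored in a component may have two leaves outside it, so the contracted tree has to remember pairs of deleted leaves. For arbitrary degrees they binarize $T_1$, anchor triples in edges, and keep thirteen counters per node and seven running sums. Their I/O bound also rests on two lemmas about depth first traversals that do not follow the memory layout.

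## 3 The New Algorithm

**Overview.** Suppose that we split the leaf set into two parts, and continue recursively until only single leaves remain. When a set $I$ is split into $L$ and $R$, let $N(I)$ be the number of shared triples $\{x,y,z\}$ with
$$y\in L,\qquad z\in R,\qquad x\notin I .$$
Every triple has this form for exactly one split. Indeed, the first split that divides the triple separates one leaf from the other two. That split does not count the triple, as all three leaves take part in it. The only other split that divides the triple is the one separating the remaining two leaves, and it does count the triple. Hence
$$S(T_1,T_2)=\sum_I N(I).\tag{1}$$

We will choose balanced splits for which the topology of $\{x,y,z\}$ in $T_1$ depends only on which of two sets contains $x$. Then $N(I)$ is a simple sum over the edges of $T_2$, and only $\mathrm O(|I|)$ of its terms are nonzero.

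### 3.1 Decomposition into Intervals

In this subsection all nodes and clusters belong to $T_1$. Order the children of each node so that the first child has the most leaves, and rename the leaves $1,\dots,n$ from left to right. Every cluster is now an interval. Let $f(u)$ be the smallest leaf in $C(u)$. The *spine* of a node $w$ is the path from $w$ to the leaf $f(w)$. The cluster of a child that is not a first child is called *light*; it has at most half the leaves of the parent's cluster.

Let $I$ be an interval of at least two leaves. Its *top* $w$ is the lowest common ancestor of these leaves. Its *hole* and *exterior* are
$$H=C(w)\setminus I,\qquad E=\{1,\dots,n\}\setminus C(w).$$
We call $I$ a *piece* in the following two cases. In each case we list the permitted splits $(L,R)$, called *cuts*.

- **Path piece.** The hole is empty, or it is the cluster of a node on the spine of $w$ at least two edges below $w$. Every spine node $u\ne w$ with $H\subsetneq C(u)$ gives a cut $L=C(u)\setminus H$, $R=C(w)\setminus C(u)$.
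- **Star piece.** $I$ is the union of the clusters of two or more consecutive children of $w$, not including the first child. Every boundary between two of these children gives a cut, with $L$ on its left and $R$ on its right.

Every piece has a cut, and every cluster with at least two leaves is a path piece. A nonempty hole of a piece contains $f(w)$, so a piece $[a,b]$ is a cluster if and only if $a=f(w)$.

**Lemma 1.** *Let $(L,R)$ be a cut of a piece $I$, and let $y\in L$ and $z\in R$.*

*(a) If $x\in E$, the topology of $\{x,y,z\}$ in $T_1$ is $yz|x$. If $x\in H$, it is $xy|z$ for a path piece and $xyz$ for a star piece.*

*(b) Each side $J\in\{L,R\}$ with $|J|\ge2$ is a piece. Unless $J$ is a cluster, its hole is $H$ when $I$ is a path piece and $J=L$, and is $H\cup(I\setminus J)$ otherwise.*

*Proof.* (a) If $x\in E$, then $C(w)$ contains $y$ and $z$ but not $x$. Let $x\in H$. For a path piece cut at $u$, the cluster $C(u)$ contains $x$ and $y$ but not $z$. For a star piece, the three leaves lie below three different children of $w$.

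(b) We may assume that $J$ is not a cluster. If $I$ is a star piece, then $J$ spans at least two children of $w$. So it is a star piece with top $w$ and hole $H\cup(I\setminus J)$.

If $I$ is a path piece, then $J=C(s)\setminus C(s')$ for a node $s$ and a node $s'\neq s$ on its spine. Here $C(s')=H$ if $J=L$, and $C(s')=H\cup L$ if $J=R$. If $s'$ is the first child of $s$, then $J$ is a star piece, and otherwise it is a path piece. In both cases its top is $s$ and its hole is $C(s')$. ∎

The cuts can be found without looking at the tree. For $1\le g<n$, let $u$ be the lowest common ancestor of the leaves $g$ and $g+1$, and define
$$\operatorname{key}(g)=\begin{cases}(f(u),0)&\text{if $g$ lies below the first child of $u$,}\\ (f(u),1)&\text{otherwise.}\end{cases}$$
Keys are compared lexicographically.

**Lemma 2.** *Let $I=[a,b]$ be a piece with top $w$. The smallest key over $a\le g<b$ is $(f(w),0)$ for a path piece and $(f(w),1)$ for a star piece. It is attained at $g$ if and only if $([a,g],[g+1,b])$ is a cut.*

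*Proof.* For $a\le g<b$, the node $u$ defining $\operatorname{key}(g)$ lies in the subtree of $w$. Thus $f(u)\ge f(w)$, with equality exactly when $u$ is on the spine of $w$. So the key is $(f(w),0)$ exactly when $g$ is the last leaf of a spine node other than $w$. In a path piece these positions are the cuts.

In a star piece, the cuts have key $(f(w),1)$. At every other position, $u$ lies in the subtree of a child of $w$ other than the first, so $f(u)>f(w)$. ∎

We start from the piece $[1,n]$ and always use a cut that minimizes $\max(|L|,|R|)$, breaking ties arbitrarily. A single cut may be unbalanced, but the sizes still decrease geometrically.

**Lemma 3.** *If $I_0\supset I_1\supset\dots\supset I_8$ are pieces on consecutive levels of the recursion, then $|I_8|\le|I_0|/2$.*

*Proof.* Let $m=|I_0|$, and let $\mu$ be a median of $I_0$, so that at most $m/2$ leaves of $I_0$ lie on either side of $\mu$. Suppose that $|I_8|>m/2$. Then every $I_j$ contains $\mu$.

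All the cuts of a piece together divide it into *segments*. Let $Z$ be the segment of $I_j$ containing $\mu$, where $j<8$. The chosen cut of $I_j$ is at an end of $Z$. Otherwise we could move it toward $\mu$ until it reaches $Z$. The side containing $\mu$ would become smaller than $I_{j+1}$, and the other side would have at most $m/2<|I_{j+1}|$ leaves, giving a better cut.

If $I_{j+1}\neq Z$, then the other end of $Z$ is a cut of $I_j$ inside $I_{j+1}$. By Lemma 2, the cuts of $I_{j+1}$ are then exactly the cuts of $I_j$ inside it. So $Z$ is also a segment of $I_{j+1}$, and the next cut is at its other end. Thus the chain passes from a piece to one of its segments in at most two steps.

A segment of a path piece is a single leaf or consists of all children but the first of a spine node. In the latter case it is a star piece or a light cluster. A segment of a star piece is a light cluster. Hence the chain reaches a light cluster $C(c)$ within four steps, and a light cluster $C(c')\subsetneq C(c)$ within four more. The parent of $c'$ lies in the subtree of $c$, so $|C(c')|\le|C(c)|/2\le m/2$, a contradiction. ∎

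### 3.2 The Main Algorithm

A preprocessing step, detailed in Section 3.3, gives every leaf of $T_2$ its new name $g$ and, if $g<n$, the value $\operatorname{key}(g)$. After that, $T_1$ is no longer accessed. In this subsection, nodes belong to $T_2$ and $C(v)$ is the cluster of $v$ in the original tree $T_2$. An edge $(v,c)$ joins a parent $v$ to a child $c$.

**Contraction Phase.** An edge $(v,c)$ of $T_2$ is *active* for a piece $I$ if
$$0<|C(c)\cap I|<|C(v)\cap I|.\tag{2}$$
The contracted tree $T_2(I)$ retains the root of $T_2$, the leaves in $I$, and both endpoints of every active edge. Each retained node other than the root becomes a child of its nearest retained proper ancestor. Every retained node has a leaf of $I$ below it, so the leaf set of $T_2(I)$ is $I$. Note that $T_2([1,n])=T_2$.

**Lemma 4.** *The tree $T_2(I)$ has fewer than $4|I|$ nodes. It contains all active edges, and each of its other edges $(v,c)$ satisfies $C(v)\cap I=C(c)\cap I$.*

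*Proof.* The paths from the root to the leaves in $I$ form a subtree of $T_2$ with $|I|$ leaves. The active edges are the edges from its branching nodes to their children. There are at most $|I|-1$ branching nodes and at most $2|I|-2$ such edges, which gives the size bound.

An active edge is kept because both its endpoints are. Any other edge of $T_2(I)$ therefore represents a path of inactive edges. Every node on this path has a leaf of $I$ below it, so by (2) the intersection with $I$ is constant along the path. ∎

Let $J\subset I$ be a piece. Every edge active for $J$ is active for $I$. By Lemma 4, applying test (2) for $J$ to the edges of $T_2(I)$ selects exactly the edges active for $J$. We can therefore obtain $T_2(J)$ from $T_2(I)$ by deleting nodes.

**Counting Phase.** Fix a cut $(L,R)$ of $I$. The sets $L,R,H,E$ partition the leaves. Let $\ell_v,r_v,h_v,e_v$ be the numbers of leaves of $C(v)$ in these four sets. For an edge $(v,c)$, put
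$$p=\ell_c\,(r_v-r_c),\qquad q=r_c\,(\ell_v-\ell_c).$$

**Lemma 5.** *With the sum taken over the edges $(v,c)$ of $T_2(I)$,*
$$N(I)=\sum_{(v,c)}\begin{cases}p\,(|E|-e_v)+p\,h_c&\text{for a path piece,}\\ p\,(|E|-e_v)+p\,(h_v-h_c)-q\,h_c&\text{for a star piece.}\end{cases}\tag{3}$$

*Proof.* Fix $y\in L$ and $z\in R$. Let $v$ be their lowest common ancestor in $T_2$, and let $c$ and $c'$ be the children of $v$ with $y\in C(c)$ and $z\in C(c')$. In $T_2$, a third leaf $x$ gives the topology $yz|x$ if $x\notin C(v)$, $xy|z$ if $x\in C(c)$, $xz|y$ if $x\in C(c')$, and $xyz$ otherwise. Comparing with Lemma 1(a), the number of $x\notin I$ that complete a shared triple is
$$(|E|-e_v)+h_c\qquad\text{or}\qquad(|E|-e_v)+(h_v-h_c)-h_{c'},$$
for a path piece or a star piece, respectively.

A given edge of $T_2$ plays the role of $(v,c)$ for $p$ pairs $(y,z)$, and the role of $(v,c')$ for $q$ pairs. Summing over all pairs gives (3) with the sum over the edges of $T_2$. Inactive edges of $T_2$ have $p=q=0$. By Lemma 4, so do the edges of $T_2(I)$ that are not active edges. The two sums are therefore equal. ∎

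**The Recursion.** The call for a piece $I=[a,b]$ receives $T_2(I)$ with two counters $h_v,e_v$ in every node. The first call has $I=[1,n]$ and all counters zero.

1. Scan the leaves. Among the $g$ with $a\le g<b$ and smallest key, choose one minimizing $\max(g-a+1,\,b-g)$. Let $(f,t)$ be its key, and let $L=[a,g]$ and $R=[g+1,b]$.
2. If $f=a$, add $h_v$ to $e_v$ and set $h_v=0$, in every node.
3. Compute $\ell_v$ and $r_v$ bottom-up. Add (3) to a global total, using the first case if $t=0$ and the second if $t=1$. Here $|E|$ is the counter $e$ of the root.
4. For each $J\in\{L,R\}$ with $|J|\ge2$, copy the nodes of $T_2(J)$ out of $T_2(I)$. In every copied node, increase one counter by the size of the other side below it, as follows, and then recurse on $J$.
   - If $J=L$ and $t=0$, add $r_v$ to $e_v$.
   - If $J=L$ and $t=1$, add $r_v$ to $h_v$.
   - If $J=R$, add $\ell_v$ to $h_v$.

**Lemma 6.** *When the recursion ends, the total is $S(T_1,T_2)$.*

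*Proof.* We maintain the following invariant. On entry to a call, $h_v$ and $e_v$ count the leaves of $C(v)$ in two sets that partition the complement of $I$. Unless $I$ is a cluster of $T_1$, these sets are $H$ and $E$. The invariant holds for the first call.

By Lemma 2, Step 1 finds a most balanced cut and the type of the piece, and $f=a$ holds exactly when $I$ is a cluster of $T_1$. In that case $H$ is empty, so after Step 2 the counters are correct in every case. Step 3 then adds $N(I)$, by Lemma 5. Step 4 establishes the invariant for $J$, by Lemma 1(b). The claim follows from (1). ∎

**Example.** Let $T_1=((((1,2),3),4),(5,6),7)$ and $T_2=(((1,4),2),(3,5,7),6)$. The keys of $1,\dots,6$ are $(1,0),(1,0),(1,0),(1,0),(5,0),(1,1)$. The run below finds 14 shared triples, so the distance is $35-14=21$.

| $I$ | Type | $L$ | $R$ | $H$ | $N(I)$ |
|---|---|---|---|---|---|
| $[1,7]$ | path | $[1,3]$ | $[4,7]$ | $\emptyset$ | 0 |
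| $[1,3]$ | path | $[1,2]$ | $\{3\}$ | $\emptyset$ | 0 |
| $[1,2]$ | path | $\{1\}$ | $\{2\}$ | $\emptyset$ | 4 |
| $[4,7]$ | path | $\{4\}$ | $[5,7]$ | $[1,3]$ | 6 |
| $[5,7]$ | star | $[5,6]$ | $\{7\}$ | $[1,4]$ | 4 |
| $[5,6]$ | path | $\{5\}$ | $\{6\}$ | $\emptyset$ | 0 |

### 3.3 Scaling to External Memory

We store every tree as an array of constant-size records in preorder, each holding the depth of its node. One scan of a Newick string produces this array. We process it by two kinds of *sweeps*, each using a stack of records.

- A *top-down sweep* reads from left to right. At a node of depth $d$, it pops until $d$ records remain, so that the parent is on top. It updates the node and the parent's stack record, and pushes the node.
- A *bottom-up sweep* reads from right to left. At a node of depth $d$, the records of depth $d+1$ on top of the stack are exactly its children. It pops them one at a time while updating the node, and then pushes the node.

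On $m$ nodes, a sweep makes one scan and $\mathrm O(m)$ stack operations. With the top two blocks of the stack in cache, it takes $\mathrm O(m)$ time and $\mathrm O(1+m/B)$ I/Os.

Steps 1–4 consist of a constant number of scans and sweeps of $T_2(I)$. A bottom-up sweep computes $\ell_v$ and $r_v$, and a top-down sweep evaluates (3). One sweep in each direction marks the lower and upper endpoints of the edges active for $J$. A last top-down sweep outputs the retained nodes in preorder, each with its number of retained proper ancestors as its new depth. By Lemma 4, a call therefore costs $\mathrm O(|I|)$ time and $\mathrm O(1+|I|/B)$ I/Os, apart from its recursive calls.

**Lemma 7.** *The preprocessing takes a constant number of scans, sweeps and sorts of $\mathrm O(n)$ records.*

*Proof.* A bottom-up sweep of $T_1$ finds the number of leaves below every node. For every internal node $u$ it also selects a largest child, to be regarded as the first, and records its array position and its number of leaves $k_u$.

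A top-down sweep then computes $f$, starting with $f=1$ at the root. The selected child of $u$ inherits $f(u)$. The stack record of $u$ holds a counter, initially $f(u)+k_u$. Every other child $c$ takes the counter's value as $f(c)$ and increases the counter by $|C(c)|$. This child also outputs the key of $g=f(c)-1$, which is $(f(u),0)$ if $f(c)=f(u)+k_u$ and $(f(u),1)$ otherwise. Every key is output exactly once, and the value $f$ of a leaf is its new name.

Sort the leaves by new name and the keys by $g$, and scan both lists to attach the keys to the leaves. Sort the result and the leaves of $T_2$ by original label, and scan both lists to match them. Finally, sort by position in the array of $T_2$ and write the names and keys into that array. ∎

We sort by binary merge sort. It uses $\mathrm O(n\log n)$ time, $\mathrm O(n)$ space and, for $n\ge2M$, $\mathrm O(\frac nB\log_2\frac nM)$ I/Os in the cache oblivious model [10]. For smaller $n$ it uses $\mathrm O(1+n/B)$ I/Os.

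**Theorem 8.** *The triplet distance between two rooted unordered trees of arbitrary degree with $n$ leaves can be computed deterministically in $\mathrm O(n\log n)$ time and $\mathrm O(n)$ space in the RAM model. In the cache oblivious model the same algorithm uses $\mathrm O(\frac nB\log_2\frac nM)$ I/Os for $n\ge2M$, and $\mathrm O(1+n/B)$ I/Os for smaller $n$.*

*Proof.* We preprocess, run the recursion, and output $\binom n3$ minus the total. This is correct by Lemma 6. All numbers are $\mathrm O(n^3)$ and fit in $\mathrm O(1)$ words. The preprocessing is within the bounds by Lemma 7.

*Time.* By Lemma 3, a piece $j$ levels below $I$ has at most $2^{-\lfloor j/8\rfloor}|I|$ leaves. So there are $\mathrm O(\log n)$ levels. The pieces on one level are disjoint and take $\mathrm O(n)$ time together.

*Space.* Give each call a frame of $\mathrm O(|I|)$ words for its tree, sweep stack and variables, placed directly after the frame of its caller. The sizes of nested pieces starting at $I$ sum to at most $16|I|$. Hence a call and all its descendants work in one contiguous region of at most $\gamma|I|$ words, for a constant $\gamma$. In particular, the total space is $\mathrm O(n)$.

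*I/Os.* Say that a call is *small* if $\gamma|I|\le M/2$, and *large* otherwise. The region of a small call fits in the cache, so the call and all its descendants cost $\mathrm O(1+|I|/B)$ I/Os together. If the first call is small, we are done.

Otherwise, charge to each large call its own I/Os and the entire cost of its at most two small children. This charge is $\mathrm O(1+|I|/B)$, which is $\mathrm O(|I|/B)$ because $|I|>M/(2\gamma)=\Omega(B)$. Each level is thus charged $\mathrm O(n/B)$ I/Os. By Lemma 3, large calls occur only on the first $\mathrm O(\log_2\frac nM)$ levels if $n\ge2M$, and on the first $\mathrm O(1)$ levels otherwise. ∎

## 4 Conclusion

We obtained the time, space and I/O bounds of Brodal and Mampentzidis from one recursion that applies to trees of any degree. Counting a triple where two of its leaves are separated reduces each subproblem to the sum (3), whose ingredients are leaf counts that need no repair when nodes are deleted.

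We have not implemented the algorithm and make no claim about its speed in practice. Two questions raised in [5] are not settled here:

- Can the number of I/Os be reduced to the sorting bound, with a logarithm to base $M/B$?
- Is there a linear time algorithm in the RAM model?
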